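\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={15cm,21cm},centering]{geometry}

\renewcommand{\labelenumi}{$\mathrm{({\roman{enumi}})}$}
\newcommand{\Sii}{{\Sigma_1^1}}
\newcommand{\Dii}{{\Delta_1^1}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rest}{\restriction}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Mk}{\operatorname{Mk}}
\newcommand{\Tag}{\operatorname{Tag}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\cq}{\mathsf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
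\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\title{On $\Sigma^1_1$-completeness of analytic subsets of~$\k^\k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\k$ be uncountable with $\k^{<\k}=\k$ and $2^\k=\k^+$. We construct a ${<}\k$-closed $\k^+$-cc forcing after which \emph{every} $\Sii$ subset of $\k^\k$ is either $\Dii$ or $\Sii$-complete under continuous reductions. In the extension any two $\Sii$ subsets of $2^\k$ which are not $\Dii$ are Borel isomorphic. For $\k=\omega$ each of these statements is equivalent to analytic determinacy. For uncountable $\k$ they need no large cardinals, and they can hold at all regular $\k>\omega$ simultaneously.

Both statements fail in $L$, so they are independent of ZFC.
\end{abstract}

\section{Introduction}

Let $\k$ be an uncountable cardinal with $\k^{<\k}=\k$. Generalized descriptive set theory \cite{FHK} studies the definable subsets of $\k^\k$ and $2^\k$, and much of it is about deciding which $\Sii$ sets and relations are complete. Hyttinen, Kulikov and Moreno \cite{HKM} proved in $L$ that inclusion modulo the non-stationary ideal is a complete quasi-order. For $\k$ the successor of an uncountable regular cardinal they deduced that the isomorphism relation of each countable first-order theory is
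\begin{equation}\label{eq:dich}
\text{either }\Dii\text{ or }\Sii\text{-complete.}
\end{equation}
The completeness of inclusion was later obtained by forcing \cite{FMR}, and so was the dichotomy for theories, see \cite{Mor}. These proofs of \eqref{eq:dich} go through Shelah's classification theory. This leaves open whether \eqref{eq:dich} is a special feature of first-order theories, or whether it can be a general law of analytic sets.

Such a law must be about reductions between sets. For reductions between equivalence relations it is false in ZFC. Indeed, consider the relation which has a complete $\Sii$ set as one class and singletons as its other classes. It is not $\Dii$, and no relation with two non-Borel classes is Borel-reducible to it.

For $\k=\omega$ the law for sets is a basic consequence of determinacy. By the work of Martin, Wadge, Harrington \cite{Har} and Steel \cite{Ste}, the following are equivalent: every non-Borel analytic set is complete; any two non-Borel analytic sets are Borel isomorphic; analytic games are determined; every real has a sharp. At uncountable $\k$ there is no determinacy to appeal to. The club filter is a $\Sii$ set without the Baire property \cite{HS}, and there are $\Dii$ sets which are not Borel \cite{FHK}. See \cite{Pit} for the Wadge hierarchy in this setting. Forcing has been used to control individual sets, for instance to make the non-stationary ideal $\Dii$ \cite{FWZ}. Closer to our aim, Hoffelner \cite{Hof2} has forced $\Sii$-separation at~$\omega_1$.

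We show that \eqref{eq:dich} can be forced for all $\Sii$ sets at once, with continuous reductions, at any $\k$ with $\k^{<\k}=\k$ and $2^\k=\k^+$ (Theorems~\ref{thm:main} and~\ref{thm:dich}). In the resulting model there is, up to Borel automorphisms of $2^\k$, exactly one $\Sii$ set which is not $\Dii$ (Theorem~\ref{thm:iso}). No large cardinals are used, and all regular uncountable cardinals can be treated together (Theorem~\ref{thm:global}). A consistency result is the most one can have, since the general dichotomy fails in $L$ (Theorem~\ref{thm:L}).

Several ideas in the proof have earlier sources. Making a set $\Sii$ by adding a generic object together with clubs that certify membership is a form of club coding \cite{AF,HL}. Hoffelner \cite{Hof1,Hof2} works with shrinking classes of allowable forcings, and asks whether some allowable forcing can put a given point into a given set. Schlicht \cite{Sch} adds perfect sets of Cohen generics with well-behaved quotients. Here we need perfect sets of generics for forcings which are not closed and which carry out earlier coding obligations. The main work is to find a class of forcings that is closed under forming such perfect sets and under taking the quotient by an arbitrary branch.

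\section{Preliminaries and Definitions}

Throughout, $\k^{<\k}=\k>\omega$. The basic open sets of $\k^\k$ and $2^\k$ are $[t]=\{x\mid t\subset x\}$, for $t$ of length less than $\k$. The \emph{Borel} sets are generated from them by complements and unions of size $\k$. A set is $\Sii$ if it is the projection of the set of branches of a tree of height $\k$. Equivalently, it is $\Sigma_1$-definable with parameters over $H(\k^+)$. It is $\Dii$ if its complement is $\Sii$ as well.

A $\Sii$ set always comes with a fixed tree, by which it is reinterpreted in extensions that add no sequences of length less than $\k$. Membership then persists upwards. Non-membership need not.

\begin{definition}
A function $\Phi$ \emph{reduces} $A$ to $B$ if $\Phi^{-1}[B]=A$. A $\Sii$ set is \emph{$\Sii$-complete} if every $\Sii$ set is reduced to it by a continuous function.
\end{definition}

Identify $2^\k$ with the power set of $\k^{<\k}$. Let $U$ be the set of those $y\in2^\k$ which contain all proper initial segments of some element of $\k^\k$. The set $U$ is $\Sii$-complete, and by the usual diagonal argument it is not $\Dii$.

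A forcing is ${<}\k$-closed if decreasing sequences of length less than $\k$ have lower bounds. Smaller conditions are stronger.

\section{$\Sii$-completeness in a forcing extension}

\begin{theorem}\label{thm:main}
Suppose $\k^{<\k}=\k>\omega$ and $2^\k=\k^+$. There is a ${<}\k$-closed $\k^+$-cc forcing of size $\k^+$ which forces that for all $\Sii$ sets $A,B\subseteq2^\k$ one of the following holds:
\begin{enumerate}
\item $B\setminus A$ is $\Sii$,
\item there is a continuous $\Phi\colon2^\k\to B$ with $\Phi^{-1}[A]=U$.
\end{enumerate}
\end{theorem}

The plan is as follows. Given $A$, we try to certify each point outside $A$ by a club. This can fail only if there is a \emph{switch}: a generic point which we can keep outside $A$ by refraining from certain codings, and which we can put into $A$ by performing them. In that case we add a copy of the switch for each $y\in2^\k$, continuously in $y$, and turn it on when $y$ enters~$U$.

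\subsection{Marked forcings}

A \emph{point} is a triple $w=(u,a,z)$ with $u,a\colon\k\to H(\k)$ and $z\in2^\k$. We call $u$ the \emph{tag} and $a$ the \emph{region} of $w$. A \emph{node of length} $\g<\k$ is a triple of the form $w\rest\g=(u\rest\g,a\rest\g,z\rest\g)$.

Let $\mathbb D$ add, by initial segments, a sequence $D=\langle d_\g\mid\g<\k\rangle$ in which $d_\g$ is either a node of length $\g$ or the symbol $*$. A point $w$ is \emph{unguessed} if $\{\g\mid w\rest\g=d_\g\}$ is non-stationary. This is a $\Sii$ property with parameter $D$. By a \emph{model} we mean a generic extension of $V[D]$ in which every sequence of fewer than $\k$ elements of $V$ belongs to $V$.

\begin{definition}\label{def:marked}
Work in a model. Let $(Q,<)$ be a strict partial order of size $\k$ with the following \emph{data}. Each $q\in Q$ has a height $\hgt(q)<\k$ and a set $J(q)$ of fewer than $\k$ \emph{marks}. For each $j\in J(q)$ it has a set $k_j(q)$ of fewer than $\k$ nodes, all of length less than $\hgt(q)$. Each mark has a \emph{rank} in $\k^+\cup\{\infty\}$. If $q'<q$, then $\hgt(q')>\hgt(q)$, $J(q')\supseteq J(q)$ and $k_j(q')\supseteq k_j(q)$.

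A \emph{chain} is a $<$-decreasing sequence $c$ of length less than $\k$. We define $\hgt(c)$, $J(c)$ and $k_j(c)$ by taking suprema and unions, and write $q<c$ if $q$ is strictly below all members of $c$.
\begin{itemize}
\item The chain $c$ \emph{hits} a node $s$ of limit length $\g$ if for some $j\in J(c)$ we have $s\rest\xi\in k_j(c)$ for unboundedly many $\xi<\g$. It is \emph{blocked} if it has limit length and hits $d_{\hgt(c)}$.
\item A \emph{promise} for $c$ is a pair $(\sigma,\xi)$ where $\hgt(c)\le\xi<\k$ and $\sigma$ is a partial function from $[\hgt(c),\xi)$ to $H(\k)$. A condition $q<c$ \emph{keeps} it if for all $q'\le q$ and $j\in J(c)$, every node in $k_j(q')\setminus k_j(c)$ has length at least $\xi$ and a tag extending $\sigma$.
\end{itemize}
We call $Q$ a \emph{marked forcing} if the following hold.
\begin{itemize}
\item[(M1)] If $c$ is blocked, then there is no $q<c$.
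\item[(M2)] If $c$ is not blocked, then every promise $(\sigma,\xi)$ for $c$ is kept by some $q<c$ with $\hgt(q)>\xi$.
\end{itemize}
\end{definition}

A marked forcing stays marked in larger models, and its restriction below a condition is marked. After renaming, we always assume that conditions are elements of $H(\k^+)^V$ from which their data, including ranks, can be read.

For a filter $G\subseteq Q$ let $K_j=\bigcup_{q\in G}k_j(q)$. A point $w$ is \emph{marked by $j$} if $w\rest\xi\in K_j$ for unboundedly many $\xi<\k$. Let $\Mk(G)$ be the set of points marked by some $j$, and $\Tag(G)$ the set of their tags. Let $\Tag_\b(G)$ be the set of tags of points marked by some $j$ of rank $\b$. These three sets are reinterpreted in larger models, where they may grow.

The \emph{trivial} marked forcing is $\k$ with the reverse order and no marks. The basic non-trivial example is $M(a,z)$, for given $a$ and $z$. A condition is a pair $(u,C)$, where $C\subset\k$ is non-empty, closed and bounded, $u\colon\max C\to H(\k)$, and $(u,a,z)\rest\g\ne d_\g$ for all limit points $\g$ of $C$. A strictly stronger condition extends $u$ and properly end-extends $C$. The height is $\max C+1$. There is one mark $0$, of rank $\infty$, with
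$$k_0(u,C)=\{(u,a,z)\rest\xi\mid\xi\in C\text{ is not a limit point of }C\}.$$
Here (M1) is clear. For (M2) take unions, add $\sup C$ and $\xi+1$ to $C$, and extend $u$ in accordance with $\sigma$. The generic filter marks exactly one point $(u,a,z)$, and this point is unguessed. We write $M_0$ for the same forcing with $(u,u,\bar0)$ in place of $(u,a,z)$.

Let $Q^+$ be the set of unblocked chains, with $c'\le c$ if each member of $c$ is equal to or above a member of $c'$. By (M2), $Q$ is dense in $Q^+$. An \emph{iteration} is a forcing iteration of length $\delta\le\k^+$ with supports of size less than $\k$, such that $P_0=\mathbb D$ and $P_{\eta+1}=P_\eta*\dot Q_\eta^+$, where $\dot Q_\eta$ names a marked forcing. We write $G_\eta$ for the generic on $P_\eta$ and $G(\eta)$ for the generic on $Q_\eta$.

\begin{lemma}\label{lem:iter}
Let $P_\delta$ be an iteration.
\begin{enumerate}
\item $P_\delta$ is equivalent to a ${<}\k$-closed $\k^+$-cc forcing of size $\k+|\delta|$.
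\item Any fewer than $\k$ elements of $G(\eta)$ have a lower bound in $G(\eta)$.
\item If $\a<\delta<\k^+$, then in $V[G_\a]$ the tail $P_\delta/G_\a$ is equivalent to a marked forcing. The marks of its generic filter are the pairs $(\eta,j)$, where $\a\le\eta<\delta$ and $j$ is a mark of $G(\eta)$. The mark $(\eta,j)$ has the rank of $j$, and $K_{(\eta,j)}=K_j$.
\item Every unguessed point of $V[G_\delta]$ belongs to $\Mk(G(\eta))$ for some $\eta<\delta$.
\item If $\eta\ne\zeta$, then $\Tag(G(\eta))$ and $\Tag(G(\zeta))$ are disjoint in every model containing $G_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\delta$. A condition $r=(d,p)$ is \emph{flat} if for each $\eta\in\supp p$, $p(\eta)$ is the check name of a non-empty sequence. Let $\hgt(r)$ be the supremum of $\len d$ and the heights of these sequences. We say that a flat $r'=(d',p')$ is \emph{$\xi$-below} a condition $r=(d,p)$ if $r'\le r$, $\len d'>\xi$, and for each $\eta\in\supp p$ every member $q$ of $p'(\eta)$ satisfies $\hgt(q)>\xi$ and $r'\rest\eta\Vdash q<p(\eta)$. For flat $r$ write $r'\prec r$ if $r'$ is $\hgt(r)$-below $r$.

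Consider a $\prec$-decreasing sequence of flat conditions $r_i=(d^i,p_i)$, of limit length less than $\k$. Let $\g=\sup_i\hgt(r_i)$. For $\eta$ in the union of the supports let $c_\eta$ be the sequence of first members of the $p_i(\eta)$. Then $\hgt(c_\eta)=\g$, and the marks and nodes of $c_\eta$ are those occurring in the $p_i(\eta)$. Also $d=\bigcup_id^i$ has length $\g$. By induction on the coordinates:
\begin{equation}\label{eq:limit}
\parbox{12cm}{If $s=*$, or $s$ is a node of length $\g$ hit by no $c_\eta$, then $(d^\frown\langle s\rangle,\langle c_\eta\rangle_\eta)$ is a flat lower bound of the $r_i$.}
\end{equation}

\begin{claim}\label{cl:flat}
For all $r\in P_\delta$ and $\xi<\k$ some flat condition is $\xi$-below $r$.
\end{claim}
\begin{proof}
This is clear for $\delta=0$. If $\delta=\eta+1$, extend $r\rest\eta$ to decide some $q<p(\eta)$ of height greater than $\xi$, apply the induction hypothesis, and put $\langle q\rangle$ at $\eta$. If $\delta$ is a limit and the support is bounded, the induction hypothesis applies directly.

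Otherwise $\cf\delta<\k$. Let $\langle\delta_i\mid i<\cf\delta\rangle$ be increasing, continuous and cofinal in $\delta$. We build a $\prec$-decreasing sequence of flat $r_i\in P_{\delta_i}$ with $r_i$ $\xi$-below $r\rest\delta_i$. At successor steps apply the induction hypothesis to $r_i{}^\frown p\rest[\delta_i,\delta_{i+1})$ and $\hgt(r_i)$. At limit steps apply it to the lower bound from \eqref{eq:limit}, with $s=*$, and its height. A last use of \eqref{eq:limit} gives the required condition.
\end{proof}

(i) By the claim and \eqref{eq:limit}, the flat conditions ordered by $\prec$ form a ${<}\k$-closed forcing equivalent to $P_\delta$. For $\delta<\k^+$ there are $\k$ of them. For $\delta=\k^+$ the chain condition follows as usual, since direct limits are taken at all points of cofinality $\k$.

(ii) The set in question is in $V$. Below a condition forcing it into $G(\eta)$, build a $\prec$-decreasing sequence whose $\eta$th coordinates get below its elements one at a time. Then go $\prec$-below the whole sequence.

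(iii) In $V[G_\a]$ use the flat conditions $p$ of the tail with non-empty support, ordered by $\prec$ with the part about $d$ omitted. The height of $p$ is the supremum of the heights of its coordinates. Put $J(p)=\{(\eta,j)\mid j\in J(p(\eta))\}$ and $k_{(\eta,j)}(p)=k_j(p(\eta))$. A chain of limit length is blocked if and only if one of the associated $c_\eta$ is blocked. This gives (M1). For an unblocked chain let $p$ be its last member or the condition $\langle c_\eta\rangle_\eta$. Given a promise, replace each $p(\eta)$ by a name for a condition below $p(\eta)$ which keeps it, and apply the claim. This gives (M2).

(iv) Suppose a flat $r_0$ forces that $\dot w$ is in no $\Mk(G(\eta))$ and that $\dot C$ is a club. Given $r_n$, choose $r_{n+1}\prec r_n$ which decides $\dot w\rest\hgt(r_n)$ and an element of $\dot C$ above $\hgt(r_n)$. Let it also decide, for all $\eta\in\supp p_n$ and $j\in J(p_n(\eta))$, a bound for $\{\xi\mid\dot w\rest\xi\in K_{(\eta,j)}\}$, and let its height exceed all these ordinals. With $\g=\sup_n\hgt(r_n)$, no $c_\eta$ hits the decided value $s$ of $\dot w\rest\g$. The lower bound from \eqref{eq:limit} forces $\g\in\dot C$ and $d_\g=\dot w\rest\g$.

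(v) Let $(d,p)$ be flat, $j\in J(p(\eta))$ and $j'\in J(p(\zeta))$. Take $\xi$ above its height. Extend $p(\eta)$ to keep the promise $(\{(\xi,0)\},\xi+1)$, and $p(\zeta)$ to keep $(\{(\xi,1)\},\xi+1)$. Then tags of points marked by $j$ and by $j'$ differ at $\xi$. The result follows by density.
\end{proof}

A \emph{history} $h$ is the generic sequence of an iteration of length less than $\k^+$, together with its iterands. We let $\Tag(h)$ and $\Tag_\b(h)$ be the unions over its coordinates. A \emph{step} over $h$ is a filter which is generic over $V[h]$ for a marked forcing of $V[h]$. By Lemma~\ref{lem:iter}(iii), an iteration of fewer than $\k^+$ steps can be treated as one step. Tags of different steps are different by Lemma~\ref{lem:iter}(v). We use both facts without further mention.

\subsection{Perfect families of generics}

Fix a marked forcing $Q$. We define a forcing $Q^*$ which adds a $Q$-generic filter $g_y$ for every $y\in2^\k$. At each level of $2^{<\k}$ at most one node receives a condition of $Q$. All other nodes only collect promises, and these make the tags remember the branch.

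\begin{definition}\label{def:copy}
Consider a sequence $f$ of length $\ell<\k$ whose $i$th entry is either \emph{idle}, of the form $(\sigma_i,\xi_i)$, or \emph{active}, of the form $(\sigma_i,\xi_i,b_i,q_i)$. Put $\g_i=\sup_{m<i}(\xi_m+1)$. We require that $\g_i\le\xi_i<\k$ and that $\sigma_i$ is a partial function from $[\g_i,\xi_i)$ to $H(\k)$. For active $i$ we require $b_i\in2^i$, $q_i\in Q$ and $\g_i\le\hgt(q_i)\le\xi_i$.

For $b\in2^{\le\ell}$ let
$$I_b=\{m<\len b\mid m\text{ is active and }b_m\subset b\},\qquad c_b=\langle q_m\mid m\in I_b\rangle.$$
Let $\tau_b$ be the smallest function such that, for each $n<\len b$ with $I_b\subseteq n+1$,
$$\tau_b(\xi_n)=b\rest(n+1),\qquad\text{and }\sigma_n\subseteq\tau_b\text{ if }n\notin I_b.$$
Its domain is contained in $[\hgt(c_b),\g_{\len b})$. The sequence $f$ is a condition of $Q^*$ if:
\begin{itemize}
\item[(F1)] $c_b$ is an unblocked chain for every $b\in2^{\le\ell}$,
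\item[(F2)] for active $i$, $q_i<c_{b_i}$ and $q_i$ keeps the promise $(\tau_{b_i},\g_i)$ for $c_{b_i}$.
\end{itemize}
The order is proper end-extension, and $\hgt(f)=\g_\ell$. The marks of $f$ are the pairs $(i,j)$ with $i$ active and $j\in J(q_i)$. The mark $(i,j)$ has the rank of $j$, and
$$k_{(i,j)}(f)=\bigcup\{k_j(q_m)\mid m\text{ is active and }b_m\supseteq b_i\}.$$
\end{definition}

A condition of length $\ell$ can be extended by any idle entry. By (M2) it can also be extended by an active entry with any prescribed $b_\ell\in2^\ell$. The next lemma uses only (F2), so it applies to increasing unions of conditions too.

\begin{lemma}\label{lem:decode}
Let $i\in I_b$ and $j\in J(q_i)$. Let $m\ge i$ be least in $I_b$ with $s\in k_j(q_m)$, and suppose $m>i$. Then $s$ has length at least $\g_m$. For every $n\in[i,m)$ its tag $u$ satisfies $u(\xi_n)=b\rest(n+1)$, and $\sigma_n\subseteq u$ if $n\notin I_b$.
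\end{lemma}
\begin{proof}
For each $m'\in I_b\cap(i,m]$ we have $j\in J(c_{b_{m'}})$, $s\notin k_j(c_{b_{m'}})$ and $q_m\le q_{m'}$. By (F2), $s$ has length at least $\g_{m'}$ and $\tau_{b_{m'}}\subseteq u$. Apply this with $m'=m$, and with $m'$ the least element of $I_b$ above $n$.
\end{proof}

A generic filter $F$ on $Q^*$ is the set of initial segments of a sequence of length $\k$. For $y\in2^\k$ define $I_y$ as above, and let $g_y$ be the filter generated by $\{q_i\mid i\in I_y\}$.

\begin{lemma}\label{lem:copy}
$Q^*$ is a marked forcing. In every model containing $F$, a point is marked by $(i,j)$ if and only if it is marked by the mark $j$ of $g_y$ for some $y\supset b_i$. The sets $\Tag(g_y)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $f$, of length $\ell$, be the union of a chain of limit length. We claim that the chain hits a node $s$ of length $\g_\ell$ if and only if $c_b$ hits $s$ for some $b\in2^\ell$ with $I_b$ unbounded in $\ell$. From right to left, note that $k_j(c_b)\subseteq k_{(i,j)}(f)$ whenever $i\in I_b$ and $j\in J(q_i)$.

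Conversely, suppose $s\rest\xi\in k_{(i,j)}(f)$ for unboundedly many $\xi$. For each such $\xi\ge\hgt(q_i)$ let $m(\xi)$ be least with $b_{m(\xi)}\supseteq b_i$ and $s\rest\xi\in k_j(q_{m(\xi)})$. By Lemma~\ref{lem:decode}, $b_{m(\xi)}=\bigcup\{u(\xi_n)\mid i\le n<m(\xi)\}$, where $u$ is the tag of $s$. So the $b_{m(\xi)}$ are pairwise comparable. The $m(\xi)$ are unbounded in $\ell$, as $\xi<\xi_{m(\xi)}$. The union $b$ of the $b_{m(\xi)}$ is as required.

If $I_b$ is unbounded in $\ell$, then $\hgt(c_b)=\g_\ell$. Otherwise $c_b$ already occurs in a member of the chain. Hence $f$ is a condition if and only if the chain is unblocked, which gives (M1).

For (M2), let $f$ be the union of an unblocked chain, and $\ell=\len f$. Append the promise $(\sigma,\xi)$ to $f$ as an idle entry. A node added later to a mark $(i,j)$ of $f$ first appears at some $m>\ell$. Lemma~\ref{lem:decode} with $n=\ell$ shows that the promise is kept.

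The description of the marked points is the claim above with $\k$ in place of $\ell$. Finally, by Lemma~\ref{lem:decode} each $u\in\Tag(g_y)$ satisfies $u(\xi_n)=y\rest(n+1)$ for all large $n$, so $u$ determines $y$.
\end{proof}

In the next lemma $y$ may depend on both $F$ and $H$.

\begin{lemma}\label{lem:factor}
Let $h$ be a history and $Q\in V[h]$ a marked forcing. Let $F$ be $Q^*$-generic over $V[h]$, $H$ a step over $(h,F)$, and $y\in2^\k\cap V[h,F,H]$. Then $g_y$ is $Q$-generic over $V[h]$, and there is a step $H^y$ over $(h,g_y)$ such that
$$V[h,F,H]=V[h,g_y,H^y].$$
The marks of $H^y$ are the marks of $H$ and the marks $(i,j)$ of $F$ with $b_i\not\subset y$. They have the same ranks and the same sets $K$ as before.
\end{lemma}

\begin{proof}
Work in $W=V[h]$, with names $\dot R$ for the forcing of $H$ and $\dot y$ for $y$. Let $P$ be the dense subset of $Q^**\dot R^+$ which consists of the pairs $(f,c)$ with $c$ a non-empty sequence from $V$. Call $p=(f,c)$ \emph{ready} if $\ell=\len f$ is a limit, $\hgt(c)\le\hgt(f)$, and $p$ decides $\dot y\rest\ell$. Denote the decided value by $b(p)$. Call $p$ \emph{settled} if in addition $I_{b(p)}$ is unbounded in $\ell$.

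\begin{claim}\label{cl:settled}
Every $(f_0,\langle r_0\rangle)\in P$ has a settled extension $(f,c)$ in which $c$ begins with $r_0$.
\end{claim}
\begin{proof}
Take a generic filter containing $(f_0,\langle r_0\rangle)$. Choose conditions $(f_n,\langle r_n\rangle)$ in it such that $f_{n+1}<f_n$, $f_{n+1}\Vdash r_{n+1}<r_n$, $\hgt(r_n)\le\hgt(f_{n+1})$, and $(f_{n+1},\langle r_{n+1}\rangle)$ decides $\dot y\rest\len f_n$. By Lemma~\ref{lem:iter}(i),(ii) and (M1), $(\bigcup_nf_n,\langle r_n\mid n<\omega\rangle)$ is a ready condition in $W$. So ready conditions are dense.

A ready $p$ can be extended by an active entry at $b(p)$. Hence $I_{\dot y}$ is forced to be unbounded in $\k$. Now repeat the construction, making $I_y$ meet each interval $[\len f_n,\len f_{n+1})$.
\end{proof}

We equip the settled conditions $p=(f,c)$ with data. Let $\hgt(p)=\hgt(f)$. Let $J(p)$ be the disjoint union of $J(c)$ and $\{(i,j)\in J(f)\mid b_i\not\subset b(p)\}$, with ranks and nodes taken from $c$ and $f$. Put $(f',c')<(f,c)$ if $f'<f$ and every member $r$ of $c'$ satisfies $\hgt(r)>\hgt(f)$ and $f'\Vdash r<c$.

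\begin{claim}\label{cl:lift}
Let $p$ be settled, let $q<c_{b(p)}$ in $Q$, and let $(\sigma,\xi)$ be a promise for $\langle p\rangle$. There is a settled $p'<p$ of height greater than $\xi$ which keeps the promise and has $q$ as a member of $c_{b(p')}$.
\end{claim}
\begin{proof}
Let $p=(f,c)$, $\ell=\len f$ and $b=b(p)$. Since $I_b$ is unbounded in $\ell$, we have $\tau_b=\varnothing$ and $\hgt(q)\ge\g_\ell$. By (F2) for the $q_m$ with $m\in I_b$, the condition $q$ keeps $(\varnothing,\g_\ell)$ for $c_b$. So we may append to $f$ the active entry $(\sigma,\max\{\xi,\hgt(q)\},b,q)$. Extend the result to $f_0$ which forces, for a specific $r_0$ of height greater than $\xi$, that $r_0<c$ and that $r_0$ keeps $(\sigma,\xi)$ for $c$. Let $p'$ be given by Claim~\ref{cl:settled}.

For the marks of $c$ the promise is kept by the choice of $r_0$. Suppose $(i,j)\in J(p)$. Then $b_i\not\subset b=b_\ell$, so $\ell\notin I_{b'}$ for all $b'\supseteq b_i$. Lemma~\ref{lem:decode} with $n=\ell$ shows that the promise is kept for $(i,j)$ as well.
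\end{proof}

The map $p\mapsto c_{b(p)}$ from the settled conditions to $Q^+$ preserves the order of $P$, and by Claim~\ref{cl:lift} it is a projection. Hence $g_y$ is $Q$-generic over $W$, and the settled conditions in $F*H$ form a filter $H^y$ which is generic over $W[g_y]$ for
$$R'=\{p\text{ settled}\mid\text{all members of }c_{b(p)}\text{ are in }g_y\}.$$
Let $p\in R'$. By Claim~\ref{cl:lift} and the genericity of $g_y$, every promise $(\sigma,\xi)$ for $\langle p\rangle$ is kept by some $p'<p$ in $R'$ of height greater than $\xi$. In particular we may order $R'$ by $<$ without changing its generic filters.

It remains to consider a chain $\langle(f_n,c^n)\mid n<\lambda\rangle$ of limit length in $R'$. It belongs to $W$. Let $f=\bigcup_nf_n$, let $c$ be the sequence of first members of the $c^n$, and let $b=\bigcup_nb(f_n,c^n)$. The chain and $c$ have the same height $\g$.

Suppose the chain is blocked. Then $c$ or $\langle f_n\mid n<\lambda\rangle$ is blocked, so there is no lower bound.

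Suppose it is not blocked. Then neither is $c$. The chain $c_b$ is unblocked because it lies in $g_y$, by Lemma~\ref{lem:iter}(ii) and (M1). Let $b'\ne b$ have the same length as $b$, with $I_{b'}$ unbounded in this length. If $c_{b'}$ hit $d_\g$ through a mark $j$, then for large $i\in I_{b'}$ we would have $b_i\not\subset b$, and our chain would hit $d_\g$ through $(i,j)$. So $c_{b'}$ is unblocked too, and $f\in Q^*$. Thus $(f,c)$ belongs to $R'$, extends all members of the chain in $P$, and has the same data as the chain. Applying the previous observation on promises to $(f,c)$ gives (M2).
\end{proof}

By Lemmas~\ref{lem:copy} and~\ref{lem:factor}, the histories $(h,F,H)$ and $(h,g_y,H^y)$ have the same sets $\Tag$ and $\Tag_\b$ in all further extensions. Moreover
\begin{equation}\label{eq:mk}
\Mk(H^y)=\Mk(H)\cup\bigcup_{y'\ne y}\Mk(g_{y'}).
\end{equation}

\subsection{Legal steps}

From now on $G_\a$ and $G(\a)$ refer to the iteration for Theorem~\ref{thm:main}, which we define together with the notions below. We write $G[\a,\delta)$ and $G(\a,\delta)$ for its segments. Some stages $\a$ will be declared \emph{$\Delta$-stages}, with an associated $\Sii$ set $A_\a$. Some will be declared \emph{$C$-stages}. There $G(\a)$ is generic for a forcing $Q^*$, and we denote its branches by $g^\a_y$.

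We impose \emph{clauses}, ordered as $0<\cs_0<\cq_0<\cs_1<\cq_1<\cdots$. Let $H$ be a step over $h$. In a model containing $(h,H)$, a point $(u,a,z)$ \emph{satisfies} a clause \emph{for $H$ over $h$} in the following cases.
\begin{itemize}
\item[$0$:] $a\in\Tag(h)\cup\Tag(H)$.
\item[$\cs_\a$:] $a\notin\Tag_\a(h)$.
\item[$\cq_\a$:] If $\a$ is a $\Delta$-stage and $a\in\Tag(G(\a))$, then $z\notin A_\a$. If $\a$ is a $C$-stage and $a\in\Tag(g^\a_y)$, then $y\in U$.
\end{itemize}
Thus regions are tags, a tag of rank $\a$ may not be used as a region by later steps, and stage $\a$ controls the use of its own tags. Since $\Mk(H)$ can grow, we must ask for the clauses in future models too.

\begin{definition}\label{def:legal}
Let $\nu$ be a clause, and let $h$ extend $G_{\a+1}$ whenever $\cq_\a<\nu$. By recursion on $\nu$, a step $H$ is \emph{$\nu$-legal} over $h$ if the following holds for every $\mu<\nu$: whenever $S$ is a $\mu$-legal step over $(h,H)$, in $V[h,H,S]$ all points of $\Mk(H)$ satisfy $\mu$ for $H$ over $h$.
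\end{definition}

Quantifiers over steps are understood through the forcing relation. Formally, the recursion defines Boolean values for the set of all iterations of length less than $\k^+$. If a step is $\nu$-legal, then some condition in it forces this.

Every step is $0$-legal, and a $\nu$-legal step is $\mu$-legal for $\mu<\nu$. The following is immediate by induction on $\nu$.

\begin{fact}\label{fact:inv}
Whether $H$ is $\nu$-legal over $h$ depends only on the model $V[h,H]$ and on the following sets, as interpreted in its extensions: $\Mk(H)$, $\Tag(h)$, and $\Tag_\b(h)$, $\Tag_\b(H)$ for $\cs_\b<\nu$. For $\nu=\cq_\a$ it does not depend on $\Tag_\a(H)$, because only $\mu\le\cs_\a$ occur in the definition. \qed
\end{fact}

\begin{lemma}\label{lem:legal}
\begin{enumerate}
\item An iteration of fewer than $\k^+$ steps, each $\nu$-legal over the preceding history, is $\nu$-legal.
\item If $H$ and $H_1$ are mutually generic $\nu$-legal steps over $h$, then $H$ is $\nu$-legal over $(h,H_1)$.
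\item Suppose $Q\in V[h]$ forces that its generic filter is $\nu$-legal over $h$. Then every $Q^*$-generic $F$ is $\nu$-legal over $h$.
\item If in addition $H$ is $\nu$-legal over $(h,F)$ and $y\in V[h,F,H]$, then $H^y$ is $\nu$-legal over $(h,g_y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\nu$, proving the four parts in order. Fix $\mu<\nu$.

(i) Let $S$ be $\mu$-legal over the whole iteration, and let $w$ be marked by one of its steps. The later steps followed by $S$ form a $\mu$-legal step by induction. So $w$ satisfies $\mu$ for the step that marks it, and hence for the whole iteration.

(ii) Let $S$ be $\mu$-legal over $(h,H_1,H)$, equivalently over $(h,H,H_1)$. By induction, $(H_1,S)$ is $\mu$-legal over $(h,H)$. So each $w\in\Mk(H)$ satisfies $0$ and $\mu$ for $H$ over $h$. By clause $0$ its region is not in $\Tag(H_1)$. Hence $w$ satisfies $\mu$ over $(h,H_1)$.

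(iii) Let $S$ be $\mu$-legal over $(h,F)$, and let $w\in\Mk(F)$ in $V[h,F,S]$. Then $w\in\Mk(g_y)$ for some $y$ in this model. By (iv) for $\mu$, the step $S^y$ is $\mu$-legal over $(h,g_y)$. As $g_y$ is $\nu$-legal, $w$ satisfies $\mu$ for $g_y$ over $h$, and hence for $F$.

(iv) Let $S$ be $\mu$-legal over $(h,g_y,H^y)$, equivalently over $(h,F,H)$. Let $w\in\Mk(H^y)$ in the resulting model. If $w\in\Mk(H)$, then $w$ satisfies $\mu$ for $H$ over $(h,F)$, which implies the same for $H^y$ over $(h,g_y)$.

Otherwise $w\in\Mk(g_{y'})$ for some $y'\ne y$, by \eqref{eq:mk}. The step $(H,S)$ is $\mu$-legal, so by (iii) $w$ satisfies $\mu$ for $F$ over $h$. It remains to see that its region is not in $\Tag(g_y)$. By Lemma~\ref{lem:factor} the model is an extension of $V[h,g_{y'}]$ by a step. So clause $0$ for $g_{y'}$ puts the region into $\Tag(h)\cup\Tag(g_{y'})$, which is disjoint from $\Tag(g_y)$.
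\end{proof}

\begin{definition}\label{def:switch}
Let $A,B$ be $\Sii$ sets of $V[G_\a]$, and let $G$ be an $\cq_\a$-legal step over $G_\a$.
\begin{itemize}
\item A step $H$ is \emph{harmless} over $(G_\a,G)$ if it is $\cq_\a$-legal and, whenever $S$ is $\cq_\a$-legal over $(G_\a,G,H)$, no point of $\Mk(H)$ in $V[G_\a,G,H,S]$ has its region in $\Tag(G)$.
\item An element $x\in2^\k$ of $V[G_\a,G]$ is \emph{safe} over $(G_\a,G)$ if $x\notin A$ in $V[G_\a,G,H]$ for every harmless $H$.
\end{itemize}
A \emph{switch} for $(A,B)$ at $\a$ is a triple $(Q,\dot x,\dot R)\in V[G_\a]$, where $Q$ is a marked forcing which forces the following. Its generic filter $G$ is $\cq_\a$-legal, $\dot x\in B$ is safe over $(G_\a,G)$, and $\dot R$ is a marked forcing all of whose generic filters are $\cq_\a$-legal over $(G_\a,G)$ and put $\dot x$ into $A$.
\end{definition}

By Fact~\ref{fact:inv} these notions are unaffected if ranks above $\a$ are changed to $\infty$. So we assume that all ranks in a switch at $\a$ are $\le\a$ or $\infty$.

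\subsection{The iteration}

A \emph{task} is a pair $(A,B)$ of $\Sii$ sets, or an element $y\in2^\k$, or a pair $(\a,x)\in\k^+\times2^\k$. Since $2^\k=\k^+$, Lemma~\ref{lem:iter}(i) and the usual bookkeeping let us assign tasks to the stages $\delta<\k^+$ so that every task of the final model is assigned to unboundedly many stages. We define $Q_\delta$ in $V[G_\delta]$ according to the task.

\begin{description}
\item[Case 1.] The task is $(A,B)$. Put $(A_\delta,B_\delta)=(A,B)$. If there is a switch for $(A,B)$ at $\delta$, choose one, $(Q,\dot x_\delta,\dot R_\delta)$, declare $\delta$ a $C$-stage, and let $Q_\delta=Q^*$. Otherwise declare $\delta$ a $\Delta$-stage, let $Q_\delta=M_0$, and denote the generic tag by $a_\delta$.
\item[Case 2.] The task is $y$, and some $\cq_\delta$-legal step over $G_\delta$ puts $y$ into $U$. Let $Q_\delta$ force that its generic filter is such a step.
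\item[Case 3.] The task is $(\a,x)$, where $\a<\delta$ is a $\Delta$-stage and $x\in B_\a$. If $x$ is safe over $(G_\a,G[\a,\delta))$ with respect to $A_\a$, let $Q_\delta=M(a_\a,x)$. Otherwise let $Q_\delta$ force that its generic filter is harmless over $(G_\a,G[\a,\delta))$ and puts $x$ into $A_\a$.
\item[Case 4.] The task is $(\a,y)$, where $\a<\delta$ is a $C$-stage and $y\in U$. By Lemma~\ref{lem:factor}, $g^\a_y$ is generic over $V[G_\a]$. Let $Q_\delta=\dot R_\a[g^\a_y]$.
\end{description}
In all other cases $Q_\delta$ is trivial. By Fact~\ref{fact:inv} we may assume that all ranks in $Q_\delta$ are $\le\delta$ or $\infty$.

It follows that for $\a<\delta$ the clauses strictly between $\cq_\a$ and $\cq_\delta$ restrict only regions in $\Tag(G(\a,\delta))$. This gives the following criterion.

\begin{fact}\label{fact:upgrade}
Let $\a<\delta$ and let $H$ be $\cq_\a$-legal over $G_\delta$. Suppose that after every further $\cq_\a$-legal step, all points of $\Mk(H)$ satisfy $\cq_\a$ and have their regions outside $\Tag(G(\a,\delta))$. Then $H$ is $\cq_\delta$-legal. \qed
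\end{fact}

\begin{lemma}\label{lem:steps}
For all $\delta<\k^+$, the step $G(\delta)$ is $\cq_\delta$-legal over $G_\delta$.
\end{lemma}
\begin{proof}
We use induction on $\delta$. By Lemma~\ref{lem:legal}(i), for $\a\le\b<\delta$ the segment $G[\b,\delta)$ is $\cq_\a$-legal over $G_\b$. In particular Case~3 makes sense.

In Case 1 use Lemma~\ref{lem:legal}(iii) at a $C$-stage. At a $\Delta$-stage the only region is the new tag $a_\delta$, so all clauses before $\cq_\delta$ hold. Case 2 holds by definition. In Case 3 a harmless step is $\cq_\delta$-legal by Fact~\ref{fact:upgrade}.

Suppose we are in Case 3 and $x$ is safe. The only region used is $a_\a$, which has rank $\infty$ and is a tag of $G(\a)$ only. So $G(\delta)$ is $\cq_\a$-legal. By Fact~\ref{fact:upgrade} it suffices to show that no further $\cq_\a$-legal step $S$ puts $x$ into $A_\a$. If one did, then $(G(\delta),S)$ would be an $\cq_\a$-legal step over $(G_\a,G[\a,\delta))$ putting the safe element $x\in B_\a$ into $A_\a$. Restricting the forcings of $(G(\delta),S)$ and of $G[\a,\delta)$ to conditions that force these facts, we would get a switch at $\a$. But $\a$ is a $\Delta$-stage.

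In Case 4 write $g=g^\a_y$ and $H=G(\a,\delta)$. By Lemma~\ref{lem:legal}(iv), $H^y$ is $\cq_\a$-legal over $(G_\a,g)$. So is $G(\delta)$, by the definition of a switch, and the two are mutually generic. By Lemma~\ref{lem:legal}(ii) and Fact~\ref{fact:inv}, $G(\delta)$ is $\cq_\a$-legal over $G_\delta$. By clause $0$ over $(G_\a,g)$, its regions always lie in $\Tag(G_\a)\cup\Tag(g)\cup\Tag(G(\delta))$. Since $y\in U$, Fact~\ref{fact:upgrade} applies.
\end{proof}

Let $V^*=V[G_{\k^+}]$. Every subset of $\k$ in $V^*$ lies in some $V[G_\delta]$ with $\delta<\k^+$. So a $\Sii$ statement holds in $V^*$ if and only if it holds in $V[G_\delta]$ for all large $\delta$.

\begin{lemma}\label{lem:delta}
If $\a$ is a $\Delta$-stage, then $B_\a\setminus A_\a$ is $\Sii$ in $V^*$.
\end{lemma}
\begin{proof}
It suffices to show that for $x\in B_\a$,
$$x\notin A_\a\iff\text{there is }u\ne a_\a\text{ such that }(u,a_\a,x)\text{ is unguessed}.$$
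Suppose $x\notin A_\a$. At a large stage with task $(\a,x)$ we did not put $x$ into $A_\a$. So we forced with $M(a_\a,x)$, which provides $u$.

Conversely, let $w=(u,a_\a,x)$ be unguessed with $u\ne a_\a$. By Lemma~\ref{lem:iter}(iv), $w\in\Mk(G(\eta))$ for some $\eta$. Clause $0$ excludes $\eta<\a$, and $u\ne a_\a$ excludes $\eta=\a$. So $\cq_\a<\cq_\eta$. For large $\delta$ we have $w\in V[G_\delta]$, and $G(\eta,\delta)$ is $\cq_\a$-legal. Hence $w$ satisfies $\cq_\a$ in $V[G_\delta]$, that is, $x\notin A_\a$ there.
\end{proof}

The next proof is the reason for ranks and for Case 2. If $y\notin U$, later steps mark no point of $V^*$ with region in $\Tag(g^\a_y)$. But their sets of marked points could acquire such a point in some other extension, and harmlessness has to exclude this.

\begin{lemma}\label{lem:complete}
If $\a$ is a $C$-stage, then in $V^*$ the map $\Phi(y)=\dot x_\a[g^\a_y]$ is a continuous function from $2^\k$ to $B_\a$ with $\Phi^{-1}[A_\a]=U$.
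\end{lemma}
\begin{proof}
By Lemma~\ref{lem:factor} each $g^\a_y$ is generic over $V[G_\a]$, so $\Phi(y)$ is defined and belongs to $B_\a$. Each proper initial segment of $\Phi(y)$ is decided by some $q_i$ with $b_i\subset y$, and $q_i\in g^\a_{y'}$ for all $y'\supset b_i$. Thus $\Phi$ is continuous. If $y\in U$, then Case 4 puts $\Phi(y)$ into $A_\a$.

Suppose $y\notin U$ and $\Phi(y)\in A_\a$. Choose $\delta>\a+1$ with task $y$ such that $\Phi(y)\in A_\a$ holds in $V[G_\delta]$. Write $g=g^\a_y$ and $H=G(\a,\delta)$, so that $V[G_\delta]=V[G_\a,g,H^y]$. Let $\bar H$ be $H^y$ with all ranks above $\a$, including $\infty$, changed to $\a$. By Lemma~\ref{lem:legal}(iv) and Fact~\ref{fact:inv}, $\bar H$ is $\cq_\a$-legal over $(G_\a,g)$.

Since $\Phi(y)$ is safe over $(G_\a,g)$, the step $\bar H$ is not harmless. So there are an $\cq_\a$-legal step $S$ over $(G_\a,g,\bar H)$ and a point $w\in\Mk(\bar H)$ in $V[G_\delta,S]$ whose region is in $\Tag(g)$.

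\begin{claim}\label{cl:S}
$S$ is $\cq_\a$-legal over $G_\delta$. After any further $\cs_\a$-legal step, no point of $\Mk(S)$ has its region in $\Tag(H^y)$.
\end{claim}
\begin{proof}
The histories $G_\delta$ and $(G_\a,g,\bar H)$ give the same model, the same tags, and the same sets $\Tag_\b$ for $\b<\a$. So $\cs_\a$-legality means the same over both, and also over their extensions by $S$. In particular $S$ is $\cs_\a$-legal over $G_\delta$.

After any further $\cs_\a$-legal step, the points of $\Mk(S)$ satisfy $\cs_\b$ over $(G_\a,g,\bar H)$ for all $\b\le\a$. All ranks in $\bar H$ are at most $\a$, so their regions avoid $\Tag(\bar H)=\Tag(H^y)$. They also avoid $\Tag_\a(G_\delta)$, which is contained in $\Tag_\a(G_\a,g,\bar H)$. This is clause $\cs_\a$ over $G_\delta$.
\end{proof}

Next, $y\in U$ in $V[G_\delta,S]$. Indeed, clause $0$ for $g^\a_{y'}$ shows that $w\notin\Mk(g^\a_{y'})$ for $y'\ne y$, as in the proof of Lemma~\ref{lem:legal}(iv). By \eqref{eq:mk}, $w\in\Mk(G(\eta))$ for some $\eta\in(\a,\delta)$. The steps after $\eta$, followed by $S$, form an $\cq_\a$-legal step. So $w$ satisfies $\cq_\a$ in $V[G_\delta,S]$, which says that $y\in U$.

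The set $\Tag(H^y)$ contains $\Tag(G(\a,\delta))$ and all $\Tag(g^\a_{y'})$ with $y'\ne y$. By Claim~\ref{cl:S}, $S$ does not use these as regions. Regions in $\Tag(g)$ are allowed by $\cq_\a$, since $y\in U$ after $S$. By Fact~\ref{fact:upgrade}, $S$ is an $\cq_\delta$-legal step over $G_\delta$ which puts $y$ into $U$. Then Case 2 applied at $\delta$, and $y\in U$ in $V^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the ${<}\k$-closed forcing equivalent to $P_{\k^+}$ from Lemma~\ref{lem:iter}(i). Every pair of $\Sii$ sets of $V^*$ is $(A_\a,B_\a)$ for some $\a$. If $\a$ is a $\Delta$-stage, then (i) holds by Lemma~\ref{lem:delta}. If it is a $C$-stage, then (ii) holds by Lemma~\ref{lem:complete}.
\end{proof}

\section{Corollaries to Theorem~\ref{thm:main}}

\subsection{Dichotomy for all $\Sii$ sets}

\begin{theorem}\label{thm:dich}
In the model of Theorem~\ref{thm:main}, every $\Sii$ subset of $2^\k$ or $\k^\k$ is either $\Dii$ or $\Sii$-complete.
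\end{theorem}
\begin{proof}
For $2^\k$ take $B=2^\k$. Passing from functions to their graphs identifies $\k^\k$ homeomorphically with a Borel subset of $2^{\k\times\k}\cong2^\k$. For $\k^\k$ take this set as $B$.
\end{proof}

The theorem applies to the isomorphism and embeddability relations of any theory, regarded as sets of pairs. It also applies to the isomorphism class of any single structure, and to the restriction of the non-stationary ideal to any stationary set.

\subsection{Borel isomorphisms}

The following lemma is a theorem of ZFC. The trick of giving a reduction its own code is in the spirit of Myhill \cite{Myh} and Kechris \cite{Kec}.

\begin{lemma}\label{lem:embed}
If $A\subseteq2^\k$ is $\Sii$-complete, then every $\Sii$ set $C\subseteq2^\k$ is reduced to $A$ by a homeomorphism of $2^\k$ onto a closed set.
\end{lemma}
\begin{proof}
Fix a well-ordering of $H(\k)$, and regard each $e\in2^\k$ as a code for a subset of $(2^{<\k})^3$. Write $t\to_er$ if this subset contains $(e',t,r)$ for some $e'\subset e$. Given $e$, we try to define $t_s,r_s\in2^{<\k}$ for $s\in2^{<\k}$. Start with $t_\varnothing=r_\varnothing=\varnothing$ and take unions at limits. Given $t_s$ and $r_s$, choose the least quadruple consisting of incomparable $t_{s0},t_{s1}\supset t_s$ and incomparable $r_{s0},r_{s1}\supset r_s$ with $t_{si}\to_er_{si}$ for $i<2$.

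If this always succeeds, let $C_e=\{\bigcup_it_{y\rest i}\mid y\in C\}$. Otherwise let $s$ be least such that $t_s$ is defined and there is no quadruple, and let $C_e=[t_s{}^\frown0]$. The set $C'=\{(e,x)\mid x\in C_e\}$ is $\Sigma_1$ over $H(\k^+)$, so some continuous $\Phi$ reduces it to $A$.

Let $e$ code the set of $(e',t,r)$ such that $\Phi$ maps $[e']\times[t]$ into $[r]$. Then $\Psi=\Phi(e,\cdot)$ reduces $C_e$ to $A$, and it maps $[t_s]$ into $[r_s]$ whenever these are defined. If the construction failed at $s$, then $\Psi$ would be constant on $[t_s]$, by continuity. For the least such $s$ this is impossible, as $[t_s]$ meets both $C_e$ and its complement. So the construction succeeds, and
$$y\mapsto\bigcup_ir_{y\rest i}=\Psi\Big(\bigcup_it_{y\rest i}\Big)$$
reduces $C$ to $A$. This map is a homeomorphism onto its range. If $x$ is not in the range, there is a longest $s$ with $r_s\subset x$, and some initial segment of $x$ extends $r_s$ and is incomparable with both $r_{s0}$ and $r_{s1}$. So the range is closed.
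\end{proof}

\begin{theorem}\label{thm:iso}
In the model of Theorem~\ref{thm:main}, suppose $A,B\subseteq2^\k$ are $\Sii$ and not $\Dii$. Then some Borel bijection of $2^\k$ with Borel inverse maps $A$ onto $B$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:dich} and Lemma~\ref{lem:embed} there are homeomorphisms $\Phi$ and $\Psi$ onto closed sets which reduce $A$ to $B$ and $B$ to $A$ respectively. They map Borel sets to Borel sets, so $X=\bigcup_{n<\omega}(\Psi\Phi)^n[2^\k\setminus\operatorname{ran}\Psi]$ is Borel. The map which equals $\Phi$ on $X$ and $\Psi^{-1}$ elsewhere is as required.
\end{proof}

\subsection{All regular cardinals}

\begin{theorem}\label{thm:global}
If ZFC is consistent, then so is ZFC together with GCH and the conclusions of Theorems~\ref{thm:main}, \ref{thm:dich} and~\ref{thm:iso} for all regular $\k>\omega$.
\end{theorem}
\begin{proof}
Over $L$, iterate with Easton support. At each regular $\k>\omega$ use a forcing given by Theorem~\ref{thm:main} in the model obtained so far. It is ${<}\k$-closed, $\k^+$-cc and of size $\k^+$, so the standard factoring argument shows that cofinalities and GCH are preserved. The tail after stage $\k$ is ${<}\k^+$-closed, so it does not change $H(\k^+)$. The conclusions at $\k$ are statements about $H(\k^+)$.
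\end{proof}

\section{The case $V=L$}

The dichotomy of \cite{HKM} does not extend to all $\Sii$ sets in $L$, even if Borel reductions are allowed. The argument uses only standard tools.

\begin{theorem}[$V=L$]\label{thm:L}
Let $\k>\omega$ be regular. There is a $\Sii$ set $A\subseteq2^\k$ which is not $\Dii$, such that no Borel function reduces the club filter to $A$.
\end{theorem}
\begin{proof}
Let $\langle y_\b\mid\b<\k^+\rangle$ be the $<_L$-increasing enumeration of $2^\k$. It is $\Sigma_1$ over $H(\k^+)=L_{\k^+}$. Let $\mathrm{WO}$ be the Borel set of codes for well-orderings of subsets of $\k$, and let $|x|$ be the order type of $x\in\mathrm{WO}$. The set
$$A=\{x\in\mathrm{WO}\mid y_{|x|}\in U\}$$
is $\Sii$. We have $y\notin U$ if and only if $y=y_{|x|}$ for some $x\in\mathrm{WO}\setminus A$. Since $U$ is not $\Dii$, neither is $A$.

Let $\Phi$ be a Borel function. Take a transitive model $M$ of ZFC without the power set axiom, of size $\k$, which contains $H(\k)$ and a Borel code for $\Phi$. If $c\in2^\k$ is Cohen generic over $M$, then $M[c]$ computes $\Phi(c)$, its membership in $\mathrm{WO}$ and its order type correctly. Some $p\in2^{<\k}$ either forces $\Phi(c)\notin\mathrm{WO}$ or decides $|\Phi(c)|$. So the truth value of $\Phi(c)\in A$ is the same for all $M$-generic $c\supset p$.

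There are only $\k$ dense sets in $M$. Meet them one at a time below $p$, and append the digit $1$ after each limit stage. This gives a generic $c\supset p$ in the club filter. Appending $0$ instead gives one outside it, as in \cite{HS}. Hence $\Phi$ does not reduce the club filter to $A$.
\end{proof}

\begin{corollary}
If ZFC is consistent, then the statement ``for every regular $\k>\omega$, every $\Sii$ subset of $\k^\k$ is $\Dii$ or $\Sii$-complete'' is independent of $\mathrm{ZFC}+\mathrm{GCH}$. So is its instance for $\k=\omega_1$. \qed
\end{corollary}

\end{document}
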